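\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\pc}{p^{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm1}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}

\title{Edge States of Graphene Flakes: A Weyl Law for Exponentially Small Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

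\begin{document}

\begin{abstract}
We consider the adjacency (tight-binding) operator on a simply connected piece of the honeycomb lattice, of diameter order $n$ and of arbitrary shape. We show that the number of its eigenvalues in $[-e^{-an},e^{-an}]$ is $(N(a)+o(1))n$. The function $N$ is given by a variational problem for lozenge tilings, and it depends on the microscopic edge only through one number and one measure. This determines the integrated density of edge states, whose derivative Wimmer, Akhmerov, and Guinea predicted to be of order $1/E$. We find that the prefactor in their law diverges logarithmically as $a\to0$, with an explicit coefficient. The proof compares a characteristic polynomial with a monomer-dimer partition function, which we bound above by a gauge transformation and below by repairing a tiling near the edge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

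A finite sheet of graphene carries \emph{edge states}, which are eigenfunctions of the tight-binding Hamiltonian that have nearly zero energy and are concentrated at the boundary. They were found on zigzag edges in \cite{FWNK,NFDD}. Akhmerov and Beenakker \cite{AB} later computed that a straight edge at angle $\phi$ to the nearest armchair direction supports $\frac23|\sin\phi|$ of them per lattice constant. Rigorous results on half-planes with rational edges can be found in \cite{FFW}.

The next question is to determine the energies of these states in a finite flake. States on different parts of the boundary live on different sublattices and are coupled by tunneling through the bulk, so in a flake of diameter $n$ most of their energies should be exponentially small in $n$. For a straight ribbon they can be computed by separating variables \cite{NFDD,BF}. For flakes of general shape, Wimmer, Akhmerov, and Guinea \cite{WAG} made two predictions. The number of edge states should be the integral of the Akhmerov--Beenakker density along the boundary, and their density of states at energy $E$ should be of order $1/E$. They observed the latter numerically over ten orders of magnitude. Their derivation estimates the tunneling amplitude by that of a ribbon, and it does not give the dependence on the shape. To our knowledge, the limiting distribution of these energies has not been determined for general flakes, even heuristically.

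In this paper we determine it for all simply connected flakes with perimeter of order $n$. The following is an informal statement; see Theorems \ref{main} and \ref{small} for precise ones.

\begin{thm1}
Consider honeycomb flakes of mesh $n^{-1}$ approximating a simply connected Lipschitz domain. Along a subsequence, their edges are described by a number $m\ge0$ and a signed measure $q$ on the boundary. For every $a>0$, the number of eigenvalues with $|\lambda|\le e^{-an}$ is then $(N(a)+o(1))n$, where $N$ is the continuous function defined by the variational problem \eqref{F} and by \eqref{N}. For a smooth, positively curved convex domain with minimal edges, no subsequence is needed, and
\[
N(a)=\frac23\oint|\sin\phi|\,d\ell-\Big(\frac{6}{\pi^2}+o(1)\Big)\,a\log\frac1a\qquad\text{as }a\to0 .
\]
\end{thm1}

So the count proposed in \cite{WAG} is the number of exponentially small eigenvalues. In integrated form, their density is $|N'(a)|/E$ with $a=n^{-1}\log E^{-1}$. This is the $1/E$ law up to a slowly varying factor, and the theorem shows that this factor is not constant. We also find where the eigenfunctions lie, and we prove a parallel law for the roots of the matching polynomial. All of these results resolve $\log E$ on the scale $n$. We do not address individual eigenvalues, or energies that are not exponentially small.

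The closest mathematical work concerns the continuum. Sj\"ostrand and Vogel \cite{SV} proved a Weyl law for the exponentially small singular values of a weighted $\overline\partial$-operator in a separable case. Hitrik, Sj\"ostrand, and Vogel \cite{HSV} extended it to compact Riemann surfaces, where the answer is given by a double obstacle problem for the Laplacian; see also Berman \cite{Ber} for related averaged results. In those works the states are created by a magnetic field, and there is no boundary. Here they are created by the atomic structure of the edge, and they decay on the scale of the lattice, so a Dirac approximation is not available. Accordingly, our obstacle problem \eqref{dual} is nonlinear, and its constraint is active on the boundary.

We now outline the proof. The counting function is recovered by differentiating $\log\det(\varepsilon+\mathrm iA)$ in $\log\varepsilon$, where $A$ is the adjacency matrix and $\varepsilon=e^{-an}$. This determinant is a sum, over sets $S$ of deleted vertices, of $\varepsilon^{|S|}$ times a squared minor. Each minor is at most the number of perfect matchings of the remaining graph. When $S$ lies on the boundary it equals that number, by the classical observation of \cite{DL,Kas}. It therefore suffices to show that the monomer-dimer model with fugacity $\varepsilon^{1/2}$ has the same free energy whether or not its monomers are confined to the boundary, and to compute this free energy.

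For the upper bound we tilt the bond weights by a slowly varying gauge, cut the flake into blocks, and apply the variational principle of Cohn, Kenyon, and Propp \cite{CKP} in each block. Optimizing over the gauge uses the Legendre duality of \cite{KOS}. The resulting duality between a penalized charge and an obstacle problem is familiar from the theory of superconducting vortices \cite{SS}. For the lower bound we must produce a tiling with a prescribed limit shape that leaves the least possible number of boundary vertices uncovered, although we know nothing about the edge on small scales. We round the limit shape to a tiling, and then enlarge it to a maximum matching in a collar of the boundary. K\"onig's theorem expresses the number of uncovered vertices through a dual function. That function has bounded variation, which allows us to pass to the limit without examining the edge.

Section \ref{Results} defines the model and states the results. Section \ref{Counting} proves the Weyl law assuming two free energy bounds, which are established in Sections \ref{Upper} and \ref{Lower}. Section \ref{Small} treats small $a$, and Appendix \ref{Variational} analyzes the variational problem.

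\subsection*{Notation} The \emph{$\delta$-collar} is the set of points at distance less than $\delta$ from $\partial\Omega$. We write $d\ell$ for arclength, and $\mu^+$, $\mu^-$, $\|\mu\|$ for the positive part, negative part, and total variation of a signed measure $\mu$. Test functions in $C^1$ are defined on $\bR^2$ and have compact support. Unless stated otherwise, $o(\cdot)$ and $O(\cdot)$ refer to the limit $n\to\infty$.

\section{Results}\label{Results}

\subsection{Flakes and Edge Data}

Let $\mathbb H$ be the honeycomb lattice with lattice constant $1$. Its vertices are colored black and white, and we set $\sigma(v)=1$ for black $v$ and $\sigma(v)=-1$ for white $v$. A bond has \emph{type} $k$ if the vector from its black end to its white end is $d_k$. Here $|d_k|=3^{-1/2}$ and $d_1+d_2+d_3=0$. The unit cell has area $\fc=\sqrt3/2$.

A \emph{flake} $G_n$ is the subgraph of $n^{-1}\mathbb H$ induced by a finite vertex set $V_n$. We write $A_n$ for its adjacency matrix. A \emph{boundary vertex} is a vertex of $V_n$ with a neighbor outside $V_n$.

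\begin{assumption}\label{flakes}
Let $\Omega\subset\bR^2$ be a bounded, simply connected Lipschitz domain. Assume the following.
\begin{enumerate}
\item Every vertex lying in exactly one of $V_n$ and $\Omega$ is within distance $o(1)$ of $\partial\Omega$.
\item The vertices outside $V_n$ induce a connected graph.
\item There are $O(n)$ boundary vertices.
\end{enumerate}
\end{assumption}

A \emph{matching} $M$ is a set of disjoint bonds, and $S(M)$ denotes the set of vertices it leaves uncovered. Let $\df_n(\delta)$ be the least number of vertices of $S(M)$ in the $\delta$-collar, over all matchings $M$ of $G_n$.

For a bond $e$ with black end $b$ and white end $w$, write $\nabla_e\chi=\chi(w)-\chi(b)$. We call a function $\chi$ on a vertex set $W$ \emph{monotone} if $\nabla_e\chi\ge0$ for all bonds $e\subseteq W$. The degree of $v$ in the graph induced by $W$ is denoted by $\deg_Wv$.

\begin{definition}\label{data}
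The flakes have \emph{edge data} $(m,q)$ if
\[
m=\lim_{\delta\to0}\limsup_{n\to\infty}n^{-1}\df_n(\delta),
\]
and there are monotone functions $\kappa_n:V_n\to\{-1,0,1\}$, supported within $o(1)$ of $\partial\Omega$, for which $V_n'=\{\kappa_n=0\}$ satisfies
\[
\frac1n\sum_{v\in V_n}\sigma(v)\kappa_n(v)\to m,\qquad
q_n:=\frac1{3n}\sum_{v\in V_n'}\sigma(v)\big(3-\deg_{V_n'}v\big)\delta_v\to q\quad\text{weakly}.
\]
\end{definition}

The number $m$ counts vertices that are trapped in microscopic protrusions and cannot be matched, and $\kappa_n$ marks these protrusions. The measure $q$ is the excess of black over white vertices along the rest of the edge. If $m=0$, as when $G_n$ has a perfect matching, one may take $\kappa_n=0$. The following lemma, proven in Section \ref{Monotone}, shows that Definition \ref{data} does not restrict the edge.

\begin{lem}\label{exists}
Under Assumption \ref{flakes}, every subsequence of $(G_n)$ has a further subsequence with edge data.
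\end{lem}

\begin{example}[Minimal edges]\label{minimal}
Identify each vertex with a face of the dual triangular lattice. Suppose that $\partial\Omega$ is piecewise $C^1$, and that the faces of $V_n$ are bounded by a simple closed path made of a fixed number of staircases. Each staircase uses two steps at angle $\pi/3$ and converges to an arc of $\partial\Omega$. These are the minimal edges of \cite{AB}, and they include zigzag and armchair edges.

A staircase cuts no bond parallel to the bisector of its steps. Matching along those bonds near each arc gives $\df_n(\delta)=O(\delta n)+o(n)$, so $m=0$. The two steps expose vertices of opposite colors, and each has component $\pm\frac1{2n}$ perpendicular to the bisector. Hence $q=\frac23\sin\phi\,d\ell$, where $\phi\in[-\frac\pi6,\frac\pi6]$ is the angle between $\partial\Omega$ and the bisector, with a suitable sign.
\end{example}

\subsection{Limit Shapes}

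Let $\Delta=\{p\in[0,1]^3:p_1+p_2+p_3=1\}$, with center $\pc=(\frac13,\frac13,\frac13)$. We regard $p_k$ as the density of matched bonds of type $k$. For $p\in\Delta$ and $y\in\bR^3$, set
\[
s(p)=-\frac1\pi\sum_{k=1}^3\int_0^{\pi p_k}\log(2\sin t)\,dt,\qquad
J(p)=\frac1\fc\sum_{k=1}^3p_kd_k,\qquad
R(y)=\max_{p\in\Delta}\big(s(p)+p\cdot y\big).
\]
The entropy $s$ of lozenge tilings is continuous, vanishes on $\partial\Delta$, and is strictly concave in the interior, with its maximum at $\pc$ \cite{CKP,Gor}. The map $J$ is an affine bijection from $\Delta$ onto a triangle, and $J(\pc)=0$.

Let $\cP$ be the set of measurable maps $p:\Omega\to\Delta$. For $p\in\cP$ and $\chi\in C^1$, define
\[
\cE(p)=\frac1\fc\int_\Omega s(p)\,dx,\qquad
\mu_p(\chi)=\int_\Omega J(p)\cdot\nabla\chi\,dx+\int\chi\,dq,\qquad
\|\mu_p\|=\sup_{|\chi|\le1}\mu_p(\chi).
\]
When $\|\mu_p\|$ is finite, $\mu_p$ is a signed measure on $\overline\Omega$. It is the density of uncovered vertices, signed by color, in a matching with densities $p$. For $\beta>0$ and continuous $g:\bR^2\to\bR^3$, set
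\begin{equation}\label{F}
F(\beta;g)=\sup_{p\in\cP}\Big(\cE(p)+\frac1\fc\int_\Omega p\cdot g\,dx-\beta\|\mu_p\|\Big),\qquad F(\beta)=F(\beta;0).
\end{equation}
For $\xi\in\bR^2$, write $\mathbf d\cdot\xi=(d_1\cdot\xi,d_2\cdot\xi,d_3\cdot\xi)$. The next proposition is proven in Appendix \ref{Variational}.

\begin{prop}\label{var}
The following hold for all $\beta>0$ and $g$.
\begin{enumerate}
\item The supremum defining $F(\beta)$ is attained at a unique $p^\beta\in\cP$, and $\Div J(p^\beta)=0$ in $\Omega$. So $\mu^\beta:=\mu_{p^\beta}$ is supported on $\partial\Omega$.
\item The function $F$ is convex and continuously differentiable, with $F'(\beta)=-\|\mu^\beta\|$. The function $t\mapsto F(\beta;tg)$ has derivative $\fc^{-1}\int_\Omega p^\beta\cdot g\,dx$ at $t=0$.
\item We have
\begin{equation}\label{dual}
F(\beta;g)=\inf_{\chi\in C^1,\ \sup|\chi|<\beta}D_g(\chi),\qquad D_g(\chi)=\frac1\fc\int_\Omega R(g-\mathbf d\cdot\nabla\chi)\,dx-\int\chi\,dq .
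\end{equation}
\end{enumerate}
\end{prop}

\subsection{Spectral Results}

For $a>0$, define
\begin{equation}\label{N}
N(a)=m+\|\mu^{a/2}\|=m-F'(a/2).
\end{equation}
Let $(\psi_j)$ be an orthonormal eigenbasis of $A_n$, with eigenvalues $(\lambda_j)$.

\begin{thm}\label{main}
Adopt Assumption \ref{flakes}, and suppose that the flakes have edge data $(m,q)$.
\begin{enumerate}
\item For every $a>0$, we have $\lim_{n\to\infty}n^{-1}\#\{j:|\lambda_j|\le e^{-an}\}=N(a)$.
\item The function $N$ is continuous and nonincreasing. Moreover,
\[
\lim_{a\to0}N(a)=m+\|q\|,\qquad\lim_{a\to\infty}N(a)=\lim_{n\to\infty}n^{-1}\dim\ker A_n .
\]
\item Suppose that $\kappa_n=0$. Then, for every $a>0$, we have the weak convergence
\[
\frac1n\sum_{|\lambda_j|\le e^{-an}}\ \sum_{v:\,\sigma(v)=\pm1}|\psi_j(v)|^2\,\delta_v\ \longrightarrow\ (\mu^{a/2})^{\pm}.
\]
\end{enumerate}
\end{thm}

For benzenoids, $\dim\ker A_n$ is known to equal the number of vertices missed by a maximum matching \cite{FJS}. Our next result describes the other end of the range of $a$.

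\begin{thm}\label{small}
Suppose in addition that $\partial\Omega$ is piecewise $C^2$ and that $q=\rho\,d\ell$. Assume that $\rho$ has constant sign on each arc between finitely many points $x_j\in\partial\Omega$, that it changes sign at each $x_j$, and that $|\rho(x)|\asymp|x-x_j|^{\alpha_j}$ near $x_j$ for some $\alpha_j\ge0$. Let $\theta_j$ be the interior angle of $\Omega$ at $x_j$. Then, as $a\to0$,
\[
N(a)=m+\|q\|-(\gamma+o(1))\,a\log\frac1a,\qquad\text{where}\qquad\gamma=\sum_j\frac{2}{\pi\theta_j(1+\alpha_j)} .
\]
\end{thm}

For a smooth, positively curved convex domain with minimal edges, $\rho$ changes sign at the six armchair points. There $\theta_j=\pi$ and $\alpha_j=1$, so $\gamma=6/\pi^2$. For the unit disk, $\|q\|=8-4\sqrt3$, which is the constant in \cite{WAG}. For the regular hexagon with zigzag sides of length $1$, we get $\|q\|=2$ and $\gamma=18/\pi^2$.

The proof also gives a limit shape for the monomer-dimer model. For a matching $M$ of $G_n$, let $X_g(M)=\sum_{e\in M}g_{k(e)}(e)$, where $k(e)$ is the type of $e$ and $g$ is evaluated at the black end of $e$. Define
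\[
Z_n(\beta;g)=\sum_Me^{-\beta n|S(M)|+X_g(M)},\qquad Z_n(\beta)=Z_n(\beta;0).
\]
The matching polynomial $\sum_M(-1)^{|M|}x^{|S(M)|}$ has real roots \cite{HL}, which we denote by $\zeta_j$.

\begin{thm}\label{md}
Under the hypotheses of Theorem \ref{main}, the following hold for each $\beta>0$.
\begin{enumerate}
\item We have $n^{-2}\log Z_n(\beta)\to F(\beta)-\beta m$.
\item Sample $M$ with probability $Z_n(\beta)^{-1}e^{-\beta n|S(M)|}$. For any $g$ and $\delta>0$, there is $c>0$ such that $|n^{-2}X_g(M)-\fc^{-1}\int_\Omega p^\beta\cdot g\,dx|\le\delta$ with probability at least $1-e^{-cn^2}$, for large $n$.
\item We have $n^{-1}\#\{j:|\zeta_j|\le e^{-\beta n}\}\to N(2\beta)$.
\end{enumerate}
\end{thm}

\section{Convergence of the Counting Function}\label{Counting}

In this section we prove Theorems \ref{main} and \ref{md}, assuming Propositions \ref{upper} and \ref{lower} below. From now on we adopt Assumption \ref{flakes}.

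\subsection{Monotone Functions}\label{Monotone}

Let $W$ be a finite vertex set, $\chi:W\to\bR$ a function, and $M$ a matching of the graph induced by $W$. Grouping the vertices by bonds gives
\begin{align}
\sum_{v\in S(M)}\sigma(v)\chi(v)&=\sum_{v\in W}\sigma(v)\chi(v)+\sum_{e\in M}\nabla_e\chi,\label{parts}\\
3\sum_{v\in W}\sigma(v)\chi(v)&=\sum_{v\in W}\sigma(v)(3-\deg_Wv)\chi(v)-\sum_{e\subseteq W}\nabla_e\chi.\label{third}
\end{align}
In particular, if $\chi$ is monotone and $|\chi|\le1$, then
\begin{equation}\label{bv}
\sum_{e\subseteq W}|\nabla_e\chi|+3\sum_{v\in W}\sigma(v)\chi(v)\le\sum_{v\in W}(3-\deg_Wv).
\end{equation}
We will use the following form of K\"onig's theorem; see \cite{LP}.

\begin{lem}\label{konig}
For $U\subseteq W$, there is a monotone $\chi:W\to\{-1,0,1\}$, vanishing outside $U$ and its neighbors, such that $\min_M|S(M)\cap U|=\sum_{v\in W}\sigma(v)\chi(v)$.
\end{lem}

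\begin{proof}
The incidence matrix of a bipartite graph is totally unimodular. So, by linear programming duality, the minimum equals the maximum of $\sum_vy_v$ over integer vectors with $y_v\le\mathbf 1_U(v)$ and $y_b+y_w\le0$ on each bond. A maximizer has $y\ge-1$, and it vanishes outside $U$ and its neighbors. Take $\chi=\sigma y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exists}]
By Lemma \ref{konig} and \eqref{bv}, we have $\df_n(\delta)=O(n)$ uniformly in $\delta$. Pass to a subsequence on which $n^{-1}\df_n(\delta)$ converges for each rational $\delta>0$, and let $m$ be the limit of these limits as $\delta\to0$. Choose $\delta_n\to0$ so slowly that $n^{-1}\df_n(\delta_n)\to m$, and let $\kappa_n$ be given by Lemma \ref{konig} for the $\delta_n$-collar. By \eqref{bv}, only $O(n)$ bonds join $V_n'$ to its complement. So the $q_n$ have bounded total variation, and they converge along a further subsequence.
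\end{proof}

We now fix edge data $(m,q)$. As in the last proof, only $O(n)$ vertices of $V_n'$ have $\deg_{V_n'}v<3$. If $\chi\in C^1$, then the sum of $\nabla_e\chi$ over the three bonds at a black vertex is $o(n^{-1})$, since $d_1+d_2+d_3=0$. So \eqref{third} gives
\begin{equation}\label{charge}
\sum_{v\in V_n'}\sigma(v)\chi(v)=n\int\chi\,dq+o(n),\qquad\chi\in C^1 .
\end{equation}

\subsection{Free Energy Bounds}

For $S\subseteq V_n$, let $\PM(S)$ be the number of perfect matchings of $G_n\setminus S$, so that $Z_n(\beta)=\sum_Se^{-\beta n|S|}\PM(S)$. The next two propositions are proven in Sections \ref{Upper} and \ref{Lower}.

\begin{prop}\label{upper}
For all $\beta>0$ and $g$, we have $\limsup_nn^{-2}\log Z_n(\beta;g)\le F(\beta;g)-\beta m$.
\end{prop}

\begin{prop}\label{lower}
For each $\beta>0$, there are sets $S_n$ of boundary vertices such that
\[
\liminf_{n\to\infty}n^{-2}\log\big(e^{-\beta n|S_n|}\PM(S_n)\big)\ge F(\beta)-\beta m .
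\]
\end{prop}

\subsection{Determinants}

Let $K_S$ be the block of the adjacency matrix of $G_n\setminus S$ with black rows and white columns. Set $\det K_S=0$ if it is not square. The spectrum of $A_n$ is symmetric about $0$, so expanding in principal minors gives
\begin{equation}\label{det}
\prod_j(\varepsilon^2+\lambda_j^2)^{1/2}=\det(\varepsilon+\mathrm iA_n)=\sum_{S\subseteq V_n}\varepsilon^{|S|}(\det K_S)^2,\qquad\varepsilon>0.
\end{equation}
The following is the sign argument of \cite{DL,Kas}.

\begin{lem}\label{sign}
We have $|\det K_S|\le\PM(S)$, with equality if $S$ consists of boundary vertices.
\end{lem}

\begin{proof}
The nonzero terms of $\det K_S$ are $\pm1$ and are indexed by perfect matchings, which gives the inequality. Suppose that $S$ consists of boundary vertices, and let $C$ be a cycle of length $2r$ in the symmetric difference of two perfect matchings of $G_n\setminus S$. The complement of $V_n$ is connected and infinite, and each vertex of $S$ is adjacent to it. So all lattice vertices inside $C$ lie in $V_n\setminus S$. They are matched among themselves, so their number $v$ is even. If $C$ encloses $f$ hexagons, Euler's formula gives $r=2f-v+1$, which is odd. The two matchings therefore differ by a product of cycles of odd length, which is an even permutation.
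\end{proof}

\begin{lem}\label{diff}
For each $n$, let $(x_j)$ be a list of $O(n^2)$ real numbers. Suppose that $(2n^2)^{-1}\sum_j\log(e^{-2cn}+x_j^2)\to f(c)$ for all $c>0$, where $f$ is continuously differentiable. Then $n^{-1}\#\{j:|x_j|\le e^{-cn}\}\to-f'(c)$, and
\begin{equation}\label{cutoff}
\frac1n\sum_j\Big|\frac{e^{-2cn}}{e^{-2cn}+x_j^2}-\mathbf 1\{|x_j|\le e^{-cn}\}\Big|\to0 .
\end{equation}
\end{lem}

\begin{proof}
The functions in the hypothesis are convex in $c$, so their derivatives converge. This says that $w_n(c):=n^{-1}\sum_je^{-2cn}/(e^{-2cn}+x_j^2)$ tends to $-f'(c)$. For small $\delta>0$,
\[
w_n(c+\delta)-O(ne^{-2\delta n})\le n^{-1}\#\{j:|x_j|\le e^{-cn}\}\le(1+e^{-2\delta n})\,w_n(c-\delta).
\]
The first claim follows by continuity of $f'$. In \eqref{cutoff}, the terms with $e^{-(c+\delta)n}<|x_j|\le e^{-(c-\delta)n}$ contribute at most $f'(c+\delta)-f'(c-\delta)+o(1)$. Every other term is at most $e^{-2\delta n}$.
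\end{proof}

\subsection{Proof of Theorems \ref{md} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{md}]
The first statement follows from Propositions \ref{upper} and \ref{lower}. For the second, write $I=\fc^{-1}\int_\Omega p^\beta\cdot g\,dx$. By Markov's inequality and Proposition \ref{upper}, for $t>0$,
\[
\limsup_{n\to\infty}n^{-2}\log\mathbb P\big(X_g(M)>(I+\delta)n^2\big)\le F(\beta;tg)-F(\beta)-t(I+\delta).
\]
This is negative for small $t$, by Proposition \ref{var}. The same applies to $-g$. For the third statement, note that $Z_n(\beta)=\prod_j(e^{-2\beta n}+\zeta_j^2)^{1/2}$, and apply Lemma \ref{diff} with $f(\beta)=F(\beta)-\beta m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\beta=a/2$ and $\varepsilon=e^{-an}$. By \eqref{det} and Lemma \ref{sign},
\begin{equation}\label{sandwich}
\big(e^{-\beta n|S_n|}\PM(S_n)\big)^2\le\det(\varepsilon+\mathrm iA_n)\le Z_n(\beta)^2 .
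\end{equation}
So $n^{-2}\log\det(\varepsilon+\mathrm iA_n)\to2F(a/2)-am$, and Lemma \ref{diff} gives the first statement.

Continuity and monotonicity of $N$ follow from Proposition \ref{var}. Comparing $p^\beta$ with the constant $\pc$, for which $\mu_{\pc}=q$, gives $\|\mu^\beta\|\le\|q\|$ and $\cE(p^\beta)\ge\cE(\pc)-\beta\|q\|$. Hence $p^\beta\to\pc$ in $L^1$ as $\beta\to0$. By lower semicontinuity, $\|\mu^\beta\|\to\|q\|$.

Next let $r_n=\dim\ker A_n$. The first statement gives $\limsup r_n/n\le N(a)$ for all $a$. The lowest power of $\varepsilon$ in \eqref{det} is $r_n$, so some $S$ with $|S|=r_n$ has $\PM(S)\ge1$. Thus $Z_n(\beta)\ge e^{-\beta nr_n}$, and Proposition \ref{upper} gives $\liminf r_n/n\ge N(2\beta)-\cE(p^\beta)/\beta$. Letting $\beta\to\infty$ completes the proof of the second statement.

Now suppose that $\kappa_n=0$, and sample $S$ with probability proportional to $\varepsilon^{|S|}(\det K_S)^2$. Differentiating the expansion \eqref{det} in one diagonal entry gives
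\[
\mathbb P(v\in S)=\varepsilon(\varepsilon+\mathrm iA_n)^{-1}_{vv}=\sum_j\frac{\varepsilon^2}{\varepsilon^2+\lambda_j^2}|\psi_j(v)|^2 .
\]
Fix $\chi\in C^1$. By \eqref{parts} and \eqref{charge}, every matching $M$ satisfies
\[
n^{-1}\sum_{v\in S(M)}\sigma(v)\chi(v)=\int\chi\,dq+n^{-2}X_{\mathbf d\cdot\nabla\chi}(M)+o(1).
\]
So, by Theorem \ref{md}, in the monomer-dimer model the left side is within $\delta$ of $\mu^\beta(\chi)$, except with probability $e^{-cn^2}$. By Lemma \ref{sign} and \eqref{sandwich}, the probability of any event for $S$ is at most $e^{o(n^2)}$ times the square of its probability for $S(M)$. Since $|S|=O(n^2)$, we deduce that $n^{-1}\sum_v\sigma(v)\chi(v)\mathbb P(v\in S)\to\mu^\beta(\chi)$.

By \eqref{cutoff}, any weak limits $\nu^\pm$ of the two measures in the third statement then satisfy $\nu^+-\nu^-=\mu^\beta$. Their total mass is $N(a)=\|\mu^\beta\|$, which forces $\nu^\pm=(\mu^\beta)^\pm$.
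\end{proof}

\section{Upper Bound on the Free Energy}\label{Upper}

\subsection{Height Functions}\label{Heights}

Let $\mathbb T$ be the triangular lattice dual to $\mathbb H$, and let $u_k$ be the unit vector obtained by rotating $d_k$ by $\pi/2$ and rescaling. Each bond of type $k$ crosses one edge $(x,x+u_k)$ of $\mathbb T$. A \emph{height function} on a union of faces of $\mathbb T$ is an integer-valued function $h$ on their corners such that
\[
h(x+u_k)-h(x)+\mathbf 1_{k=3}\in\{0,1\}
\]
along each edge. Select the bond crossing an edge if this quantity is $1$. Since $u_1+u_2+u_3=0$, every face is covered by exactly one selected bond. On a simply connected union of faces, this is a bijection between such sets of bonds (lozenge tilings) and height functions up to a constant.

A Lipschitz function $H$ is \emph{admissible} if $p(H):=(u_k\cdot\nabla H+\mathbf 1_{k=3})_k$ lies in $\Delta$ almost everywhere. Up to an additive constant, $J(p(H))$ is the rotation of $\nabla H$ by a right angle. So $p\in\cP$ has the form $p(H)$ if and only if $\Div J(p)=0$ in $\Omega$. We use the variational principle of \cite{CKP} in the following form; see \cite[Lectures 5--8]{Gor} for the case of lozenges.

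\begin{lem}[\cite{CKP}]\label{ckp}
Let $\Lambda$ be a parallelogram with sides parallel to $u_1$ and $u_2$, and let $\Lambda_n$ be lattice parallelograms with $n^{-1}\Lambda_n\to\Lambda$. Let $h_n$ be height functions on $\Lambda_n$ such that $n^{-1}h_n(n\,\cdot)$ converges uniformly to $H_0$. Then the number $Y_n$ of height functions that agree with $h_n$ on $\partial\Lambda_n$ satisfies
\[
\lim_{n\to\infty}n^{-2}\log Y_n=\max\Big\{\frac1\fc\int_\Lambda s(p(H))\,dx:\ H\text{ admissible},\ H=H_0\text{ on }\partial\Lambda\Big\}.
\]
\end{lem}

A \emph{block} is the set of $2L^2$ vertices of $\mathbb H$ in a lattice rhombus of side $L$. For $y\in\bR^3$, let $Y_L(y)$ be the sum of $\prod_ee^{y_{k(e)}}$ over all sets of bonds that meet a given block and cover each of its vertices exactly once.

\begin{lem}\label{block}
As $L\to\infty$, we have $L^{-2}\log Y_L(y)\le R(y)+o(1)$, locally uniformly in $y$.
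\end{lem}

\begin{proof}
Up to a constant, there are at most $2^{4L}$ boundary values for the height function. Take the one that contributes most, and pass to a subsequence on which it converges after rescaling. The limit determines the average $\bar p$ of $p(H)$ for any admissible extension $H$. Every configuration with these boundary values has $L^2\bar p_k+o(L^2)$ bonds of type $k$. By Lemma \ref{ckp} and Jensen's inequality, $L^{-2}\log Y_L(y)\le s(\bar p)+\bar p\cdot y+o(1)$. Uniformity holds since the left side is Lipschitz in $y$, uniformly in $L$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

Fix $\chi\in C^1$ with $c:=\beta-\sup|\chi|>0$. Define $\widetilde\chi=\chi$ on $V_n'$ and $\widetilde\chi=\beta\kappa_n$ on $V_n\setminus V_n'$. Since $\kappa_n$ is monotone, $\nabla_e\widetilde\chi\ge0$ for every bond of $G_n$ not contained in $V_n'$. For any matching $M$, \eqref{parts} and \eqref{charge} give
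\[
\beta|S(M)|-c|S(M)\cap V_n'|\ge\sum_{v\in S(M)}\sigma(v)\widetilde\chi(v)\ge n\Big(\beta m+\int\chi\,dq\Big)+\sum_{e\in M,\ e\subseteq V_n'}\nabla_e\chi+o(n).
\]
Hence $Z_n(\beta;g)\le\exp\big(-n^2(\beta m+\int\chi\,dq)+o(n^2)\big)\widetilde Z_n$, where $\widetilde Z_n$ is a monomer-dimer partition function on $G_n$ with weights that are bounded above. In $V_n'$, an uncovered vertex has weight $e^{-cn}$, and a bond of type $k$ at $x$ has weight $e^{y_k(x)+o(1)}$, where $y=g-\mathbf d\cdot\nabla\chi$.

Fix $L$, and partition the lattice into blocks. A matching is determined by the sets of its bonds that meet each block. So $\widetilde Z_n$ is at most a product over blocks, with an extra factor $e^{O(L)}$ per block for the bonds that are counted twice. Consider a block at $x$ that lies in $V_n'$ together with its neighbors. Its factor is $Y_L(y(x))+o(1)$, since the terms with an uncovered vertex tend to zero. Only $o(n^2)$ other blocks meet $V_n$, and their factors are bounded. Therefore
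\[
\limsup_{n\to\infty}n^{-2}\log\widetilde Z_n\le\frac1\fc\int_\Omega L^{-2}\log Y_L(y(x))\,dx+O(L^{-1}).
\]
Letting $L\to\infty$ and using Lemma \ref{block}, we get $\limsup_nn^{-2}\log Z_n(\beta;g)\le D_g(\chi)-\beta m$. The proposition now follows from \eqref{dual}. \qed

\section{Lower Bound on the Free Energy}\label{Lower}

Throughout this section we fix $\beta$ and write $p=p^\beta$. By Proposition \ref{var}, $p=p(H)$ for an admissible function $H$ on $\Omega$. We say that matchings $M_n$ have \emph{limiting densities} $p'$ if $n^{-2}X_g(M_n)\to\fc^{-1}\int_\Omega p'\cdot g\,dx$ for all continuous $g$. Any sequence of matchings has bounded limiting densities along a subsequence.

\subsection{Rounding the Limit Shape}

\begin{lem}\label{round}
There are matchings $M_n^1$ of $G_n$ such that $S(M_n^1)$ consists of boundary vertices, and the rescaled height functions of $M_n^1$ converge to $H$ locally uniformly in $\Omega$. In particular, they have limiting densities $p$.
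\end{lem}

\begin{proof}
Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $(\varphi_i)$ near $\overline\Omega$, vectors $v_i$, and $c>0$ with the following property. For small $\tau$, we have $x+\tau v_i\in\Omega$ whenever $x\in\supp\varphi_i$ and $\dist(x,\Omega)<c\tau$. On the $c\tau$-neighborhood of $\Omega$, consider $\sum_i\varphi_i(x)H(x+\tau v_i)$. As $\sum_i\nabla\varphi_i=0$ and $H$ is Lipschitz, its gradient is within $O(\tau)$ of a convex combination of gradients of $H$. Take its convex combination, with weight $C\tau$, with a linear function having $p(\cdot)=\pc$. For large $C$ this gives an admissible function $H^\tau$, and $H^\tau\to H$ uniformly on $\Omega$ as $\tau\to0$.

Let $\tau_n\to0$ so slowly that the domain of $H^{\tau_n}$ contains all faces of $V_n$. Then $\lfloor nH^{\tau_n}(\cdot/n)\rfloor$ is a height function on these faces. Let $M_n^1$ consist of the bonds it selects that have both ends in $V_n$.
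\end{proof}

\subsection{Repairing the Edge}

The matchings $M_n^1$ may leave too many vertices uncovered. We now correct this without changing them in the bulk.

Let $P$ be a finite union of closed parallelograms in $\Omega$, with disjoint interiors and with sides parallel to $u_1$ and $u_2$. Round their corners to $n^{-1}\mathbb T$ to obtain $P_n$. Let $W_n$ be obtained from $V_n$ by removing the vertices in $P_n$ and their partners under $M_n^1$. Starting from the restriction of $M_n^1$ and using augmenting paths, we obtain a maximum matching of the graph induced by $W_n$. Augmentation never uncovers a vertex, so the set $S_n$ that remains uncovered consists of boundary vertices of $G_n$.

\begin{prop}\label{repair}
We have $\limsup_{n\to\infty}n^{-1}|S_n|\le m+\|\mu_p\|$.
\end{prop}

\begin{proof}
We may pass to a subsequence on which $n^{-1}|S_n|$ tends to its limit superior.

\emph{Step 1: The dual function.} By Lemma \ref{konig}, $|S_n|=\sum_{v\in W_n}\sigma(v)\chi_n(v)$ for a monotone $\chi_n:W_n\to[-1,1]$. Only $O(n)$ bonds leave $W_n$, so \eqref{bv} gives $\sum_{e\subseteq W_n}|\nabla_e\chi_n|=O(n)$. Extend $\chi_n$ by zero, and view it as a function on $\bR^2$ that is constant on each face of $n^{-1}\mathbb T$. These faces have sides of length $n^{-1}$, so the total variation of $\chi_n$ is bounded. Along a subsequence, $\chi_n\to\chi$ in $L^1(\Omega)$, where $\chi\in BV(\Omega)$ and $|\chi|\le1$ \cite{AFP}.

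\emph{Step 2: A matching adapted to the edge.} Fix $\delta<\frac12\dist(P,\partial\Omega)$, and set $\eta_\delta=\limsup_nn^{-1}\df_n(\delta)-m$. Let $M_n^0$ be a matching of $G_n$ that attains $\df_n(\delta)$. Along a further subsequence it has limiting densities $p^0$. We claim that, for $\varphi\in C^1$ supported in the $\delta$-collar,
\begin{equation}\label{p0}
\Big|\int_\Omega J(p^0)\cdot\nabla\varphi\,dx+\int\varphi\,dq\Big|\le\eta_\delta\sup|\varphi| .
\end{equation}
Let $B_n$ be the number of bonds of $M_n^0$ with exactly one end in $V_n'$. On each of them $\nabla_e\kappa_n=1$, so \eqref{parts} gives
\[
\sum_{v\in V_n}\sigma(v)\kappa_n(v)\le|S(M_n^0)\setminus V_n'|-B_n .
\]
For large $n$, the set $V_n\setminus V_n'$ lies in the $\delta$-collar. So the number of vertices of $V_n'$ in this collar that $M_n^0$ does not match within $V_n'$ is at most $\df_n(\delta)-\sum_v\sigma(v)\kappa_n(v)\le(\eta_\delta+o(1))n$. Applying \eqref{parts} and \eqref{charge} to the restriction of $M_n^0$ to $V_n'$ now gives \eqref{p0}.

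\emph{Step 3: Interpolating between the two matchings.} Let $\omega$ be a smooth function with values in $[0,1]$ that is supported in the $\delta$-collar and equals $1$ near $\partial\Omega$. Apply \eqref{parts} to $\chi_n\omega$ with the matching $M_n^0$, and to $\chi_n(1-\omega)$ with the restriction of $M_n^1$ to $W_n$. For large $n$, the function $1-\omega$ vanishes on $S(M_n^1)$. Moreover, if $e\subseteq W_n$ has ends $b$ and $w$, and $f\ge0$, then monotonicity gives
\[
\nabla_e(\chi_nf)=f(w)\nabla_e\chi_n+\chi_n(b)\nabla_ef\ge\chi_n(b)\nabla_ef .
\]
Adding the two identities, we obtain
\[
|S_n|\le\df_n(\delta)+\sum_{e\in M_n^1}\chi_n(b)\nabla_e\omega-\sum_{e\in M_n^0}\chi_n(b)\nabla_e\omega .
\]
Here $\chi_n$ converges strongly, while the densities of both matchings are bounded and converge weakly. So, writing $Q=J(p)-J(p^0)$,
\begin{equation}\label{limit}
\lim_{n\to\infty}n^{-1}|S_n|\le m+\eta_\delta+\int_\Omega\chi\,Q\cdot\nabla\omega\,dx .
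\end{equation}

\emph{Step 4: The boundary term.} We estimate the integral as in Anzellotti's pairing \cite{Anz}. For $u\in C^1$ with $|u|\le1$, the definition of $\mu_p$ and \eqref{p0} give
\[
\int_\Omega u\,Q\cdot\nabla\omega\,dx=\int_\Omega Q\cdot\nabla(u\omega)\,dx-\int_\Omega\omega\,Q\cdot\nabla u\,dx\le\|\mu_p\|+\eta_\delta+C\int_{\Omega\cap\supp\omega}|\nabla u|\,dx,
\]
where $C$ is an absolute constant. Since $\Omega$ is Lipschitz, there are such functions $u$ with $u\to\chi$ in $L^1(\Omega)$ and $\int_\Omega|\nabla u|\,dx\to|D\chi|(\Omega)$ \cite{AFP}. In the limit, the last integral is at most $|D\chi|(\Omega\cap\supp\omega)$. So the right side of \eqref{limit} is at most
\[
m+\|\mu_p\|+2\eta_\delta+C\,|D\chi|\big(\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}\big).
\]
The finite measure $|D\chi|$ on the open set $\Omega$ was chosen before $\delta$. Hence the last term tends to $0$ as $\delta\to0$. So does $\eta_\delta$, by Definition \ref{data}.
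\end{proof}

\subsection{Proof of Proposition \ref{lower}}

The maximum matching of $W_n$, together with the bonds of $M_n^1$ that meet $P_n$, is a perfect matching of $G_n\setminus S_n$. In each parallelogram of $P_n$, we may independently replace its height function by any other with the same boundary values. By Lemmas \ref{ckp} and \ref{round},
\[
\liminf_{n\to\infty}n^{-2}\log\PM(S_n)\ge\frac1\fc\int_Ps(p)\,dx .
\]
With Proposition \ref{repair}, this gives
\[
\liminf_{n\to\infty}n^{-2}\log\big(e^{-\beta n|S_n|}\PM(S_n)\big)\ge\frac1\fc\int_Ps(p)\,dx-\beta\|\mu_p\|-\beta m .
\]
As $P$ exhausts $\Omega$, the right side tends to $F(\beta)-\beta m$. A diagonal choice of $P$ completes the proof. \qed

\section{Behavior at Small Exponents}\label{Small}

In this section we prove Theorem \ref{small}. All error terms here refer to the limit $\beta\to0$.

Write $p=\pc+\pi'$, where the entries of $\pi'$ sum to zero. Then $s(p)=s(\pc)-\frac{\pi}{2\sqrt3}|\pi'|^2+O(|\pi'|^3)$ and $|J(p)|^2=\frac23|\pi'|^2$. This and Legendre duality give
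\begin{equation}\label{taylor}
\frac{s(p)-s(\pc)}{\fc}=-\frac\pi2|J(p)|^2+O(|J(p)|^3),\qquad
\frac{R(-\mathbf d\cdot\xi)-s(\pc)}{\fc}=\frac{|\xi|^2}{2\pi}+O(|\xi|^3).
\end{equation}
The second estimate holds for all $\xi$, since $R$ grows linearly.

\begin{lem}\label{expansion}
Under the hypotheses of Theorem \ref{small}, $F(\beta)=\cE(\pc)-\beta\|q\|+\gamma\beta^2\log\beta^{-1}+O(\beta^2)$.
\end{lem}

\begin{proof}
Use polar coordinates $(r,\vartheta)$ at $x_j$. For a small fixed $r_0$, the part of $\Omega$ with $r<r_0$ is $\{\vartheta_-(r)<\vartheta<\vartheta_+(r)\}$, where $\vartheta_\pm$ are Lipschitz and $\vartheta_+-\vartheta_-=\theta_j+O(r)$. Set $r_j=\beta^{1/(1+\alpha_j)}$, so that $r_j\ge\beta$.

For the upper bound, fix a locally Lipschitz $u:\overline\Omega\setminus\{x_j\}_j\to[-1,1]$ that equals the sign of $\rho$ on each boundary arc and is affine in $\vartheta$ for each $r<r_0$. Near $x_j$ we then have $|\nabla u|=2/(\theta_jr)+O(1)$. Let $\chi=\beta u\prod_j\min\{|x-x_j|/r_j,1\}$. This function is Lipschitz, so by mollification it may be used in \eqref{dual}. We have
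\[
\int\chi\,dq=\beta\|q\|+O\Big(\beta\sum_jr_j^{1+\alpha_j}\Big)=\beta\|q\|+O(\beta^2),\qquad\int_\Omega|\nabla\chi|^3\,dx=O(\beta^2),
\]
and
\[
\frac1{2\pi}\int_\Omega|\nabla\chi|^2\,dx=\sum_j\frac{2\beta^2}{\pi\theta_j}\log\frac1{r_j}+O(\beta^2)=\gamma\beta^2\log\frac1\beta+O(\beta^2).
\]
With \eqref{taylor}, this gives the upper bound.

For the lower bound, fix a large constant $T$. Define $p$ by
\[
J(p)=\pm\frac{2\beta}{\pi\theta_j}\nabla^\perp\log r\quad\text{on }\{Tr_j<r<r_0\}\text{ near each }x_j,
\]
and by $J(p)=0$ elsewhere. This field is divergence free in $\Omega$, and it is small enough that $p\in\cP$. Its outward flux through the two boundary arcs at $x_j$ is $\frac{2\beta}{\pi\theta_j}\frac{dr}r$, with opposite signs on the two arcs. Choose the sign so that the flux is opposite to $\rho$ on both. For large $T$ it is smaller than $|\rho|\,d\ell$, since $\beta/r\le T^{-1}r^{\alpha_j}$ when $r\ge Tr_j$. So, using \eqref{taylor},
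\[
\|\mu_p\|=\|q\|-\sum_j\frac{4\beta}{\pi\theta_j}\log\frac1{r_j}+O(\beta),\qquad
\cE(p)=\cE(\pc)-\sum_j\frac{2\beta^2}{\pi\theta_j}\log\frac1{r_j}+O(\beta^2).
\]
Inserting these into \eqref{F} gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By convexity, $F'(\beta)$ lies between the difference quotients of $F$ over $[(1-\delta)\beta,\beta]$ and $[\beta,(1+\delta)\beta]$. By Lemma \ref{expansion}, these equal $-\|q\|+\gamma(2\mp\delta)\beta\log\beta^{-1}+O(\beta/\delta)$. Since $\delta$ is arbitrary, $F'(\beta)=-\|q\|+(2\gamma+o(1))\beta\log\beta^{-1}$. Now set $\beta=a/2$ in \eqref{N}.
\end{proof}

\appendix
\section{Proof of Proposition \ref{var}}\label{Variational}

The set $\cP$ is convex and weak-$*$ compact. The functional $\cE$ is concave and continuous in $L^1$, so it is weakly upper semicontinuous. The functional $p\mapsto\|\mu_p\|$ is convex and weakly lower semicontinuous, and it is finite at $\pc$. So the supremum in \eqref{F} is attained.

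\emph{Uniqueness.} Let $p$ be a maximizer for $F(\beta)$, and set $p_t=(1-t)p+t\pc$. Then $\|\mu_{p_t}\|\le\|\mu_p\|+t\|q\|$. The quotient $t^{-1}(s(p_t)-s(p))$ is nonnegative. As $t\to0$, it tends to $+\infty$ wherever $p$ lies on an open side of $\Delta$, because $s$ behaves like $p_k\log p_k^{-1}$ near the open side $\{p_k=0\}$. By Fatou's lemma and maximality, $p$ avoids the open sides almost everywhere.

If $p$ and $p'$ are maximizers, then so is their midpoint, and $s$ is affine on the segment $[p(x),p'(x)]$ for almost every $x$. By strict concavity, this segment is a point or lies in a side of $\Delta$. If it is not a point, its midpoint lies on an open side. Hence $p=p'$ almost everywhere.

\emph{Differentiability.} The function $F$ is a supremum of affine functions of $\beta$, so it is convex and continuous. Let $(\beta_i,t_i)\to(\beta,0)$, and let $p_i$ be a maximizer for $F(\beta_i;t_ig)$. Comparison with $\pc$ shows that $\|\mu_{p_i}\|$ is bounded. So $(p_i)$ is a maximizing sequence for $F(\beta)$, and by uniqueness it converges weakly to $p^\beta$. Both $\cE$ and $-\beta\|\mu_{(\cdot)}\|$ are upper semicontinuous and their sum converges, so $\|\mu_{p_i}\|\to\|\mu^\beta\|$.

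Finally, $F(\beta_i;t_ig)-F(\beta)$ lies between the values of
\[
\frac{t_i}\fc\int_\Omega p\cdot g\,dx-(\beta_i-\beta)\|\mu_p\|
\]
at $p=p^\beta$ and at $p=p_i$. This gives the second statement of the proposition.

\emph{Duality.} The functional $\cE(p)+\fc^{-1}\int_\Omega p\cdot g\,dx-\mu_p(\chi)$ is concave and upper semicontinuous in $p$, and affine and continuous in $\chi$. Its infimum over $\sup|\chi|<\beta$ is the functional in \eqref{F}. Its maximum over $p\in\cP$, computed pointwise, is $D_g(\chi)$. Since $\cP$ is compact, Sion's minimax theorem \cite{Sio} gives \eqref{dual}.

\emph{Absence of interior charge.} Take $g=0$, and let $\mathcal X$ be the set of $\chi\in C^1$ with $|\chi|\le\beta$ on $\partial\Omega$ only. By the minimax theorem, there is $p\in\cP$ with
\[
\inf_{\chi\in\mathcal X}\big(\cE(p)-\mu_p(\chi)\big)=\inf_{\chi\in\mathcal X}D_0(\chi).
\]
The convex function $\xi\mapsto R(-\mathbf d\cdot\xi)$ is minimal at $\xi=0$, since $J(\pc)=0$. Given $\delta>0$, let $\Theta\in C^1(\bR)$ be the identity on $[-\beta,\beta]$, with $0\le\Theta'\le1$ and $\sup|\Theta|<\beta+\delta$. For $\chi\in\mathcal X$, we then have $D_0(\chi)\ge D_0(\Theta\circ\chi)\ge F(\beta+\delta)$, where we used that $q$ is supported on $\partial\Omega$. So both infima are at least $F(\beta)$.

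In particular, the infimum on the left is finite. Thus $\mu_p$ vanishes on test functions supported in $\Omega$, which means that $\Div J(p)=0$ there. That infimum is also at most $\cE(p)-\beta\|\mu_p\|$. So $p$ is a maximizer for $F(\beta)$, and $p=p^\beta$. \qed

\end{document}
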